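# Earthquake networks from aftershock laws: Hierarchy exponent and assortative mixing

Claude

*Autonomous unpublished manuscript*

**Abstract** The network linking the cells of successive earthquakes is known from data to be hierarchical and assortative. Here, both properties are derived from the Gutenberg-Richter, Utsu, and Omori laws, with exponents $b$, $\alpha$, and $p$, in an epidemic-type aftershock model with many fault zones. The clustering coefficient is proved to decay in connectivity with the exponent $\min\{1,\,2(pb/\alpha-1/p)\}$, with a logarithmic correction at the transition. For $b/\alpha<3$, the Pearson coefficient of the full network converges to an explicit positive number, fixed by the spatial distribution of aftershocks alone. For $pb/\alpha<2$, the reduced simple graph is disassortative. Shuffling the catalog removes both the clustering and the assortativity.

───────────────────────────────

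Three empirical laws summarize much of what is known about seismicity. Magnitudes are exponentially distributed (Gutenberg-Richter), the number of aftershocks grows exponentially with the magnitude of their parent (Utsu), and the aftershock rate relaxes as a power of time (Omori). The epidemic-type aftershock sequence (ETAS) model [1] combines them in a branching process [2] and is the standard statistical description of a catalog.

Abe and Suzuki [3] proposed to describe a catalog by a network. The region is divided into cells, each active cell is a vertex, and successive events are joined by an edge. Removing loops and merging multiple edges reduces this full network to a simple graph. For California and Japan, they found [4] that the clustering coefficient of the simple graph falls as a power of connectivity, which is the signature of hierarchical organization [5]. They also found that the full network is assortative [6], whereas the simple graph is disassortative. They suggested that the hierarchy comes from a magnitude-dependent fitness of vertices together with their deactivation [7].

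Later work established empirical scaling with cell size and data size [8]. Similar networks were obtained by simulating spring-block models [9,10], with a hidden-variable description in Ref. [9]. To our knowledge, neither the hierarchy exponent nor the Pearson coefficient has been derived from the laws of seismicity. The closest rigorous results on clustering concern spatial random graphs whose edges are drawn independently according to a prescribed kernel [11,12]. They do not apply here, because an edge of the earthquake network requires that no third event intervene.

In this paper, we prove the three observations of Ref. [4] in an ETAS model, keeping all generations of triggering. We determine the hierarchy exponent, the limit of the Pearson coefficient of the full network, and the order of the negative coefficient of the simple graph. We also show that fitness without deactivation produces neither clustering nor assortativity in this model. No data analysis or simulation is used.

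The model is as follows. Background events form a Poisson process of rate $\mu$. Each event has an independent productivity $\kappa\propto10^{\alpha\times\text{magnitude}}$ and triggers a Poisson process of intensity $\kappa h(t)$ at delay $t>0$, where

$$
P(\kappa>x)=(\kappa_0/x)^{\beta}\quad(x\ge\kappa_0),\qquad \beta=b/\alpha,\qquad h(t)=\frac{(p-1)\tau^{p-1}}{(t+\tau)^{p}} .\tag{1}
$$

We assume $p>1$, $\beta>1$, and $n=E\kappa<1$. A background event together with its descendants is called a *sequence*. The region consists of $M$ fault zones of $J$ cells each. Each sequence chooses a zone uniformly, and each of its events chooses cell $j$ of that zone with probability $\pi_j>0$. All these choices are independent.

The process starts at time $0$. The catalog records the events up to time $T$ with $\kappa\ge\kappa_1$, where $\kappa_1\ge\kappa_0$ is any fixed magnitude threshold. We let $T\to\infty$, with $T/M$ tending to a finite limit, possibly zero. Put

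$$
a=1/p,\qquad \gamma=p\beta,\qquad \nu=2(\gamma-a).\tag{2}
$$

Below, $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means that both directions hold. The constants may depend on the model parameters and on the order $s$ of the norm $\|X\|_s=(E|X|^s)^{1/s}$. The letter $\eta$ denotes a small positive constant that may change from line to line.

First we analyze the hierarchical structure. For a vertex $i$ of the simple graph with connectivity $k_i$, let $c_i$ be the number of triangles at $i$ divided by $k_i(k_i-1)/2$. Let $P_{sg}(\ge k)$ be the fraction of vertices with $k_i\ge k$, and let $\bar c(\ge k)$ be the average of $c_i$ over them. *Both quantities converge in probability as $T\to\infty$, and for large $k$ their limits obey*

$$
P_{sg}(\ge k)\asymp k^{-\gamma},\qquad
\bar c(\ge k)\asymp\psi(k):=\frac1k\int_1^{1+k}\frac{dw}{w^{\nu}}\asymp
\begin{cases}k^{-1},&\nu>1,\\ k^{-1}\ln k,&\nu=1,\\ k^{-\nu},&\nu<1.\end{cases}\tag{3}
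$$

By subtraction, the same law holds for logarithmic bins of sufficiently large fixed ratio. Note that $\psi(k)$ decreases and $k\psi(k)$ increases.

The proof has six steps. In the first five, we use the stationary process on the whole time axis and treat whole sequences as vertices. We write $v\sim y$ if two recorded events of the sequences $v$ and $y$ are successive.

(i) *A sequence seen from its main shock.* The main shock is the event of largest productivity, $K$. We call $u=K^a$ the *span* of the sequence, since the aftershock rate falls to order one at time $u$. Sequences, located at their main shocks, form a Poisson process. We may therefore use the Mecke formula [13]: the mean of a sum over sequences is obtained by inserting an independent sequence and integrating over its position and law.

The same formula, applied along a line of descent, gives the usual spine decomposition [14]. Selecting an event of generation $\ell$ carries the weight $n^\ell$. The selected event has the productivity law (1). Its $\ell$ ancestors have size-biased productivities, and the delays along the line are independent with density $h$. Each of these $\ell+1$ events also has an ordinary independent progeny.

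The selected event is the main shock if no other productivity exceeds $K$. Summed over $\ell$, this condition has weight at most $1/(1-n)$. The term $\ell=0$ alone is at least $\exp[-KP(\kappa>K)/(1-n)]\ge\exp[-\kappa_0/(1-n)]$. Hence the span has density $\asymp u^{-\gamma-1}$ on $u\ge\kappa_0^a$.

Call a cluster *truncated* if all events with productivity above $K$ are deleted together with their descendants. For given $u$, the decomposition bounds the mean of any nonnegative increasing function of the sequence. The bound is $C\sum_\ell n^\ell$ times its mean for $\ell+1$ truncated clusters, each with root productivity $K$, placed along the spine.

Put $g(t)=(1+|t|)^{-p}$. A sum of $j$ delays of either sign has density $\lesssim j^{p+1}g(t)$, because one of them has modulus at least $|t|/j$. We sum this against the geometric weights. The descendants of an event of productivity $\kappa$ then have mean density $\lesssim\kappa g(t)$. For a sequence with its main shock at time $0$,

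$$
\text{mean density of the other events}\ \lesssim\ u^p g(t).\tag{4}
$$

(ii) *Moments.* Call a sequence *isolated* if it is a single event with productivity in $[\kappa_1,2\kappa_1]$. Isolated events form a Poisson process $\Pi$ of positive rate, independent of the other sequences.

For a finite set $A$ of times, let $S$ be its size and $W$ the length of $\bigcup_{t\in A}[t-1,t+1]$. Let $U=\bigcup_{t\in A}[t^--1,t^++1]$, where $t^\mp$ are the points of $\Pi$ preceding and following $t$. Every neighbor of a sequence is either one of its points $t^\pm$ or has an event in its set $U$.

By Eq. (4), an independent sequence of span $u'$ with main shock at $t$ hits $U$ with probability $\lesssim\min\{1,u'^p\int_Ug(t'-t)\,dt'\}$. This includes the case $t\in U$, since the components of $U$ have length at least 2. Fix $\theta\in(a,1)$ and define

$$
H(u',U)=\int_{-\infty}^{\infty}\min\Big\{1,\;u'^p\!\int_U g(t'-t)\,dt'\Big\}^{\theta}dt .\tag{5}
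$$

We claim that, for a sequence of span $u$ and every $s\ge1$,

$$
\|S\|_s\lesssim u^p,\qquad \|W\|_s\lesssim u,\qquad \|H(u',U)\|_s\lesssim u'u^a\quad(u'\ge u).\tag{6}
$$

It suffices to take $s\ge p^2$. Let $F(A)$ be $S$, $W$, or the $L^s$ norm of $H(u',U)/u'$ with respect to $\Pi$ alone. Each of these is increasing, subadditive, translation invariant, and bounded on single points.

For the third choice, $p\theta>1$ gives $H\lesssim\operatorname{diam}U+u'|U|^a$. The set $A$ meets at most $W$ of the intervals $[i,i+1)$, and each of them contributes to $|U|$ at most 3 plus two exponential variables. Thus

$$
F(A)\lesssim(1+L)/u'+W(A)^a\qquad\text{if }A\subset[0,L].\tag{7}
$$

Now let $A$ be a truncated cluster with root productivity $\kappa\le K$ at time $0$. Put $\phi(\kappa)=EF(A)^s$ and $\bar\phi=E[\phi(\kappa);\kappa\le K]$. These are finite, because a subcritical cluster with bounded productivities has a size with all moments. We have $F(A)\le F(A\cap[0,L])+Y$, where $Y$ sums $F$ over the parts later than $L$ of the subtrees of the root's children.

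The variable $Y$ is compound Poisson. Its jump measure $\rho$ has moments $m_1\lesssim\kappa(1+L)^{1-p}$ and $m_s\le\kappa\bar\phi$. The Mecke formula gives

$$
EY^s=\int x\,E(Y+x)^{s-1}\rho(dx)\le(1+\varepsilon)m_s+C_\varepsilon m_1EY^{s-1}.
$$

Young's inequality turns this into a bound of Rosenthal type, $EY^s\le(1+2\varepsilon)m_s+C_\varepsilon' m_1^s$. Renaming $\varepsilon$, we obtain

$$
\phi(\kappa)\le(1+\varepsilon)\kappa\bar\phi+C_\varepsilon\Big[EF(A\cap[0,L])^s+\kappa^s(1+L)^{(1-p)s}\Big].\tag{8}
$$

For the three choices of $F$ in turn, take $(L,\sigma)=(0,1)$, $(\kappa^a,a)$, and $(\kappa^{a+a^2},a^2)$. In each case the bracket is $\lesssim\kappa K^{\sigma s-1}$. In the third case this follows from Eq. (7) and the result of the second case at order $as$.

Choose $\varepsilon$ with $(1+\varepsilon)n<1$ and average Eq. (8) over $\kappa$. This gives $\bar\phi\lesssim K^{\sigma s-1}$, and hence $\phi(\kappa)\lesssim\kappa K^{\sigma s-1}$. Summing over the spine with the weights $n^\ell(\ell+1)^s$ proves Eq. (6).

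(iii) *Connectivity.* Let $D$ be the number of neighbors of a sequence $v$, and let $B$ be the number of edges joining it to other sequences, counted with multiplicity. Apart from at most $2W$ exceptions, the foreign events next to $v$ lie in the unit intervals met by $v$. Given $v$, the number of other sequences meeting these intervals is Poisson with mean at most $\mu W/(1-n)$. Therefore

$$
\|D\|_s\lesssim u,\qquad P(D\ge k,\ W\le\eta k)\le e^{-\eta k},\qquad E[B\,|\,v]\lesssim W.\tag{9}
$$

For a lower bound, let $u$ be large. Call a childless direct aftershock of the main shock a *leaf* if its productivity is in $[\kappa_1,2\kappa_1]$. The leaves form a Poisson process of intensity $\asymp u^pg(t)$, independent of the rest of $v$.

Let $uZ$ be the number of events in $[u,2u]$ that belong neither to $v$ nor to $\Pi$, so that $EZ\lesssim1$. Divide this window into $\lceil2u(1+Z)\rceil$ equal parts. At least half of them contain none of those events. Independently, each such part contains a leaf and exactly one point of $\Pi$ with probability $\gtrsim(1+Z)^{-2}$, and that point is then a neighbor of $v$. The Chernoff bound gives

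$$
P\Big(D<\frac{\eta u}{1+Z}\ \Big|\ Z\Big)\le\exp\Big(-\frac{\eta u}{1+Z}\Big).\tag{10}
$$

Integrating Eqs. (9) and (10) over the span, with $s>\gamma$, yields $P(D\ge k)\asymp k^{-\gamma}$.

(iv) *Triangles from above.* Let $\Delta$ be the number of triangles at $v$, and let $E_u$ denote the mean at given span. We show that, for every $s\ge0$,

$$
E_u[W^s\Delta]\lesssim u^{s+2}\psi(u).\tag{11}
$$

Let $y$ be a sequence of span $w$. Its neighbors of larger span, other than $v$, number at most $N(y)$, defined as the sum of two terms. The first is $2S(y)$ if $w^p\le2\kappa_1$ and zero otherwise, and it accounts for $\Pi$. The second counts the remaining sequences of larger span, other than $v$, that hit $U(y)$.

Given $y$ and $\Pi$, the second term is Poisson with mean $\lesssim\int_w^\infty H(u',U(y))\,u'^{-\gamma-1}du'$. Write $\bar N=E[N|y,\Pi]$. Equation (6) and Minkowski's inequality give, for every order $s'$,

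$$
\|\bar N\|_{s'}\lesssim w^{1+a-\gamma},\qquad\|N\|_{s'}\lesssim1+w^{1+a-\gamma}.
$$

We classify triangles by the smaller span among the two other vertices, as is done for weights in Ref. [12]:

$$
\Delta\le N(v)^2+\sum_{y\sim v,\ w<u}N(y).
$$

By Hölder's inequality, the first term contributes $\lesssim u^s(1+u^{2-\nu})$ to Eq. (11), which is of the required size.

In the second term, insert $y$ by the Mecke formula and condition on $y$ and $\Pi$. Then $v$ is independent of $N(y)$, and $v\sim y$ requires that $v$ hit $U(y)$. Hölder's inequality gives $E_u[W^s;\text{hit}]\lesssim u^sP(\text{hit})^\theta$. Integration over the relative position of $v$ and $y$ therefore produces $u^sH(u,U(y))$. By the Cauchy-Schwarz inequality, the contribution is at most a constant times

$$
u^s\int_{\kappa_0^a}^u(uw^a)\,w^{1+a-\gamma}\,w^{-\gamma-1}dw=u^{s+1}\int_{\kappa_0^a}^uw^{-\nu}dw .
$$

This proves Eq. (11).

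We next estimate $E_u[\Delta/D^2;D\ge k]$ for large $k$, using $\Delta\le D^2$ on exceptional events. For $u<k$, Eqs. (9) and (11) bound it by

$$
e^{-\eta k}+Ck^{-s-2}u^{s+2}\psi(u)\lesssim e^{-\eta k}+(u/k)^{s+1}\psi(k).
$$

For $u\ge k$, Eq. (10) shows that the event $k\le D<\eta u/(1+Z)$ has probability at most $e^{-k}$. Outside it, $D\ge k$ implies $\Delta/D^2\lesssim(\Delta/D)(1+Z)/u$.

Write $Z=\sum_zZ_z$ as a sum over sequences, and let $\Delta_{-z}$ count the triangles at $v$ after $z$ is deleted. Deleting $z$ destroys only the triangles containing it, and at most $D$ of these are at $v$. Hence $\Delta/D\le\Delta_{-z}/k+1$. The Mecke formula gives

$$
E_u\sum_zZ_z(\Delta_{-z}/k+1)=EZ\,(E_u\Delta/k+1).
$$

So for $u\ge k$ the quantity in question is $\lesssim e^{-k}+u\psi(u)/k+1/u\lesssim(u/k)\psi(k)$. Since $\gamma>1$, integration of the two bounds over $u$, with $s>\gamma$, gives

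$$
E[\Delta/D^2;\,D\ge k]\lesssim k^{-\gamma}\psi(k).\tag{12}
$$

For bounded $k>0$ this estimate is trivial.

(v) *Triangles from below.* Let $w$ run over the powers of 2 between a large constant and $u$. Put $L=uw^a$ and $L'=w^{1+a}$, so that $4w\le L'\le L$. Insert two sequences $x$ and $y$ with spans in $[w,2w)$, whose main shocks satisfy $t_x\in[4L,5L]$ and $t_y-t_x\in[L',2L']$. Such pairs have total intensity $\asymp LL'w^{-2\gamma}=uw^{1-\nu}$.

Assign three windows to the three possible edges:

$$
v,x:\ t_x+[w,2w];\qquad v,y:\ t_y+[w,2w];\qquad x,y:\ t_y+[2w,3w].
$$

In each window, the leaves of the first sequence have intensity $\asymp1/w$ and those of the second have intensity $\asymp1$. All other events in the window are independent of these leaves and, by Eq. (4), have bounded mean density.

With probability at least $1/2$, no window contains more than $Cw$ other events. Divide each window into $\lceil 2Cw\rceil$ equal parts, so that at least half are free of such events. Independently, each free part contains leaves of both assigned sequences with probability $\gtrsim1/w$, and this creates the edge. Hence $v,x,y$ form a triangle with probability at least a constant $\eta_0>0$.

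The inserted sequences have bounded mean density in $[u,2u]$ and add at most 2 to $D$. By Eqs. (9) and (10), there is therefore a fixed $\varepsilon>0$ such that $\varepsilon u\le D\le u/\varepsilon$ fails with probability less than $\eta_0/2$ for large $u$. Summation over $w$ gives

$$
E_u[\Delta;\ \varepsilon u\le D\le u/\varepsilon]\gtrsim u\sum_ww^{1-\nu}\asymp u^2\psi(u).\tag{13}
$$

(vi) *Return to cells.* Choose at random a zone that hosts a sequence. As $T\to\infty$, its number $I$ of sequences tends to a Poisson variable conditioned to be positive, with $I=1$ if $T/M\to0$. These sequences start at independent uniform times, far from each other and from $0$ and $T$. With probability tending to one, their finitely many neighbors lie in distinct zones. The further sequences of those zones again start at independent uniform times.

In the limit, the zone therefore has $D^*=\sum_{l=1}^ID_l$ neighboring zones and lies on $\Delta^*=\sum_{l=1}^I\Delta_l$ triangles of zones, where the $(D_l,\Delta_l)$ are independent copies of $(D,\Delta)$. The same exploration from two zones gives independent limits. Averages of bounded local quantities thus converge in probability.

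If $D^*\ge k$, some $D_l$ is at least $k'=k/I$. Consequently,

$$
E\Big[\frac{\Delta^*}{D^{*2}};D^*\ge k\,\Big|\,I\Big]\le I\,E\Big[\frac{\Delta}{D^2};D\ge k'\Big]+I^2P(D\ge k')\frac{E[\Delta;D<k']}{k'^2}\lesssim I^{3+\gamma}k^{-\gamma}\psi(k).
$$

Here $E[\Delta;D<k']\lesssim k'^2\psi(k')$ follows by summing Eq. (12) over dyadic ranges of $D$. All moments of $I$ are finite, so Eq. (12) holds for zones, and so does the tail estimate for $D$.

A cell $i$ of the zone has $k_i\le J(D^*+1)$ and lies on at most $J^2\Delta^*+2Jk_i$ triangles. At least $D^*/2$ distinct events of the zone can be matched with distinct neighboring zones. Their cells are independent, so $k_i\ge\eta D^*$ except with probability $Ce^{-\eta D^*}$. Outside that event, $c_i\lesssim\Delta^*/D^{*2}+1/k_i$. This proves the first relation in Eq. (3) and the upper bound in the second.

For the lower bound, take $I=1$ and $u\in[Ck,2Ck]$ with $C$ large, which has probability $\asymp k^{-\gamma}$. Each triangle counted in Eq. (13) is realized by at most six events. It gives a triangle at cell 1 with probability at least $\pi_1^6$, while $k\le k_i\lesssim k$ holds for that cell except with exponentially small probability. This completes the proof of Eq. (3).

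The derivation gives the hierarchy a physical meaning. Sequences of spans $u\ge w$ become neighbors when their main shocks are within a time of order $uw^{1/p}$. This has the form of the kernel postulated in Ref. [12], and Eq. (3) agrees with the three laws found there for kernel parameters below one. Here the kernel, its parameter, and the distribution of weights all follow from the seismic laws. For $\nu>1$, the triangles at a hub are closed mainly by small sequences. For $\nu<1$, sequences comparable with the hub itself contribute at leading order. For example, $p=1.1$ and $b/\alpha=1.1$ give $\nu\approx0.60$.

The fits in Ref. [4] correspond to the decay exponents 5.6, 1.30, 1.12, and 1.02. Three of them are close to the value 1, the largest that Eq. (3) allows, and in both regions the finer cells give the closer value. In the model, the magnitude threshold changes only the constants. The loss of hierarchy at high thresholds reported in Ref. [4] is thus either a finite-size effect or due to features absent from the model.

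Next we discuss the mixing property. Let $r$ be the Pearson coefficient [6] of the connectivities at the two ends of an edge of the full network. A loop adds 2 to the connectivity. *If $1<\beta<3$, then, in probability and for every threshold,*

$$
r\ \longrightarrow\ \frac{\big(\sum_j\pi_j^2\big)^2}{\sum_j\pi_j^3}\in(0,1].\tag{14}
$$

To prove this, number the recorded events $e=1,\dots,m$ in time order, where $m\asymp T$ in probability. Let $Y_e$ be the number of recorded events in the cell of $e$. That cell has connectivity $2Y_e$, except that the first and last events each remove 1. Hence, up to end corrections,

$$
r=\frac{\sum_eY_eY_{e+1}-(\sum_eY_e)^2/m}{\sum_eY_e^2-(\sum_eY_e)^2/m}.\tag{15}
$$

Let $n_v$ be the number of recorded events of $v$, and put $Q=\sum_vn_v^3$. We use $O_P$ and $o_P$ for orders in probability.

For small $\delta$, with probability close to one, some sequence begins before $T/2$ with a main shock of productivity in $[\delta T^{1/\beta},2\delta T^{1/\beta}]$. It has $\gtrsim\delta T^{1/\beta}$ leaves within unit time. Thus $1/Q=O_P(T^{-3/\beta})$, and $T=o_P(Q)$.

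On the other hand, all main shocks satisfy $K\le RT^{1/\beta}$ with probability $1-O(R^{-\beta})$. Under this restriction, the mean of $\sum_vK_v^s$ is $O[(T+T^{s/\beta})\ln T]$. The bounds (6) and (9) remain valid in the finite catalog. Taking $s=2$, $5/2$, and $2+a$, we find

$$
\sum_vn_v^{5/2},\qquad\sum_vn_v^2B_v,\qquad\frac1m\Big(\sum_vn_v^2\Big)^2\quad\text{are all }o_P(Q).\tag{16}
$$

Write $Y_e=Y_e'+X_e$, where $Y'_e$ counts only the events of the sequence of $e$. Averaging over the choice of zones bounds the mean of $X_e^2$ by $\sum_vn_v^2/M+(m/M)^2$. So $\sum_eX_e^2=o_P(Q)$. By the Cauchy-Schwarz inequality, we may neglect the $X_e$ in Eq. (15). Equation (16) then disposes of $(\sum_eY_e)^2/m$ and of the end corrections.

Edges between different sequences contribute at most $\frac12\sum_vn_v^2B_v$ to $\sum_e Y'_eY'_{e+1}$. Within $v$, the number of successive pairs is between $n_v-1-B_v$ and $n_v$. Given the times, the cells are independent, and $Y'_e=n_v\pi_{j(e)}+O(n_v^{1/2})$ in mean square, where $j(e)$ is the cell of $e$. Therefore $v$ contributes $n_v^3(\sum_j\pi_j^2)^2$ to the numerator and $n_v^3\sum_j\pi_j^3$ to the denominator, with mean errors $O(n_v^{5/2}+n_v^2B_v)$. Equation (14) now follows from Eq. (16).

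If the $\pi_j$ discretize a smooth density $f$ on a fine grid, the limit approaches $(\int f^2)^2/\int f^3$, which does not depend on the cell size. This accords with the nearly equal values found in Ref. [4] for two cell sizes: 0.285 and 0.268 in California, and 0.161 and 0.156 in Japan. For a planar density $f\propto(1+|x|^2/d^2)^{-\xi}$ with $\xi>1$, the ratio is $(\xi-1)(3\xi-1)/(2\xi-1)^2$.

Reduction to the simple graph reverses the sign. *If $\gamma<2$, the Pearson coefficient $r_{sg}$ of the simple graph is negative with probability tending to one, and*

$$
-r_{sg}\asymp T^{1/\gamma-1}\quad\text{in probability}.\tag{17}
$$

That is, the ratio of the two sides and its inverse are both $O_P(1)$. A negative coefficient is known to vanish with size when connectivities are heavy-tailed [15]. For $\gamma<4/3$, a power-law connectivity distribution alone forces this sign and order [16]. The following argument covers the whole range $\gamma<2$.

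With $\mathcal E\asymp T$ the number of edges, we have

$$
r_{sg}=\frac{\sum_{\text{edges}}k_ik_{i'}-(\sum_ik_i^2)^2/4\mathcal E}{\frac12\sum_ik_i^3-(\sum_ik_i^2)^2/4\mathcal E}.\tag{18}
$$

Put $\Lambda=T^{1/\gamma}$. As before, we may assume that all spans are at most $R\Lambda$. Equation (9) then gives $\sum_vD_v^2=O_P(\Lambda^2)$. Since $\sum_vD_v\le2m$ and $m/M=O_P(1)$, averaging over the choice of zones gives

$$
\sum_ik_i^2=O_P(\Lambda^2),\qquad\sum_{\text{edges}}k_ik_{i'}=O_P\Big(\Lambda^2+\sum_{v\sim y}D_vD_y\Big).
$$

Conversely, for small $\delta$, with probability close to one, some sequence begins before $T/2$ with a main shock of span in $[\delta\Lambda,2\delta\Lambda]$. Apply Eq. (10) to the first such sequence. It has of order $\Lambda$ isolated neighbors, which lie mostly in distinct zones because $\Lambda=o(M)$. Hence the largest $k_i$ is of order $\Lambda$. It follows that $\sum_ik_i^2\asymp\Lambda^2$ and $\sum_ik_i^3\asymp\Lambda^3$ in probability.

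For any $\varepsilon>0$, Eq. (9) with large $s$ shows that $D_v\le T^\varepsilon u_v$ for all $v$, with probability tending to one. By Eq. (6), and with the term $T$ accounting for $\Pi$,

$$
E\sum_{v\sim y}u_vu_y\lesssim T+T\!\!\iint_{w<u<R\Lambda}\!\!uw\,(uw^a)\,(uw)^{-\gamma-1}dw\,du=O\big[(\Lambda^2+\Lambda^{3+a-\gamma})\ln T\big].
$$

Both exponents are smaller than $4-\gamma$. For small $\varepsilon$, the sum over edges in Eq. (18) is therefore negligible against $\Lambda^4/T=\Lambda^{4-\gamma}$. The numerator is negative and of order $\Lambda^4/T$, and the denominator is of order $\Lambda^3$. This proves Eq. (17).

Finally, we separate fitness from deactivation by permuting the recorded events uniformly at random. Each cell keeps its number of events, but its activity is no longer concentrated in time. *After shuffling, the fraction of vertices lying on a triangle tends to zero, and for $\beta<3$ so does $r$, both in probability.*

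Indeed, the mean of $\sum_eY_eY_{e+1}$ over permutations is at most $(\sum_eY_e)^2/m=o_P(Q)$, while the denominator of Eq. (15) is unchanged. This proves the statement on $r$.

For triangles, three prescribed pairs of events are all successive with probability $O(m^{-3})$. Cells with at most $x$ events thus form $O(x^6)$ triangles on average. Every other vertex on a triangle either has more than $x$ events or is a neighbor of such a cell. The number of these vertices is at most three times the number of events with $Y_e>x$. The mean of the latter number is at most $\mu TE[S;S>x/2]+O(T/x)$, and $ES<\infty$. There are of order $T$ vertices, so letting $T\to\infty$ and then $x\to\infty$ proves the claim.

In conclusion, we have derived the hierarchical organization of the earthquake network and its two opposite mixing properties from three classical laws of seismicity. The hierarchy exponent is set by $p$ and $b/\alpha$, whereas the assortativity of the full network measures only how aftershocks are spread over cells. Within the model, this confirms the suggestion of Ref. [4], with Utsu productivity acting as fitness and Omori relaxation as deactivation.

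The results have two limitations. Equation (3) determines the cumulative or binned spectrum up to constants, and does not give the $q$-exponential form fitted in Ref. [4] over the whole range of connectivity. Also, the zones are statistically identical and host on average a bounded number of sequences. The model therefore does not describe the coarse-cell regime of Ref. [8], in which the same cells are activated very many times.
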